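# Uniform convergence of a parareal algorithm for subdiffusion and other equations with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** For parabolic equations, the parareal algorithm converges linearly, with a factor independent of the spatial operator, the time steps and the final time. For equations with memory, such as time-fractional subdiffusion, the propagators depend on the entire history, and the classical analysis breaks down. In this paper, we extend the time-aligned correction introduced by Akrivis, Lin and Zhou for multistep methods to infinite memory. For every completely monotone kernel and discontinuous Galerkin propagators on arbitrary time meshes, we prove that the convergence factor is below $0.69$. As the fine mesh is refined, our bound tends to $0.2984$ for a piecewise constant coarse propagator, and to at most $1/(2p+1)$ for degree $p$. For even $p$, this limit equals the factor for the heat equation and cannot be improved. For the uniform L1 scheme, the factor $0.2984$ holds for every coarsening ratio. We also establish global linear convergence for strongly monotone nonlinear problems.

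## 1. Introduction

Time stepping is sequential, which limits the use of parallel computers in long simulations. Parallel-in-time methods address this by iterating on many time intervals at once; see the survey [9]. The best known is the parareal algorithm of Lions, Maday and Turinici [17]. It runs an accurate fine propagator (FP) concurrently on all time windows, and connects the results by a sequential sweep of a cheap coarse propagator (CP).

For parabolic problems, its theory is well developed. Gander and Vandewalle [8] proved that, with the exact FP and the backward Euler CP, the error contracts by the factor $0.2984$, whatever the positive self-adjoint spatial operator and the final time. This result has been extended to inexact FPs [22, 25] and, recently, to semilinear equations [15]. A uniform factor ensures that the iteration count stays bounded as the meshes are refined and windows are added.

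Much less is known for equations with memory, whose main example is the subdiffusion equation $\partial_t^\alpha u+Au=f$, $0<\alpha<1$. Xu, Hesthaven and Chen [24] included the history in the correction step and proved convergence under Lipschitz stability assumptions. Fu and Wang [7] and Caballero, Płociniczak and Sadarangani [6] let the FP use a coarse history. The analysis in [6] covers quasilinear equations and gives finite termination, but it also rests on Lipschitz bounds for the propagators. Li [14] combined parareal with exponential sums and obtained a bound whose contraction factors are powers with exponent proportional to $\alpha$ and to the smoothness of the initial value. They tend to one as either quantity tends to zero. Other parallel methods use multigrid waveform relaxation [10] or diagonalization on uniform meshes [21].

The closest result is due to Wu and Zhou [23]. They localize the fractional operator by auxiliary variables, correct these separately from the solution, and obtain a robust rate for two such local integrators. The standard schemes are of a different nature. The L1 scheme [16] and discontinuous Galerkin (DG) methods [13, 18] integrate the memory exactly, and their coarse and fine propagators do not commute, even for a scalar equation. To our knowledge, no contraction factor uniform in the order $\alpha$, the operator, the meshes and the final time has been established for them.

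Our starting point is the work of Akrivis, Lin and Zhou [3] on multistep FPs. Earlier, Ait-Ameur, Maday and Tajchman [1, 2] had shifted all stored starting values by one common coarse correction. In [3], each stored value is instead corrected by the coarse solution *at its own time level*, and a change of variables closes the error recursion on the coarse grid. The analysis there treats two stored values; equations with memory are not considered.

In this work, we apply both ideas to the whole history. With a DG coarse propagator of degree $p$, the aligned correction gives an exact recursion for the memory state at the coarse nodes. The main new tool is an operator inequality: one DG step lies between two consecutive Padé approximants of the exact evolution, although it does not commute with them. It yields a convergence factor below $0.69$ for all completely monotone kernels and all time meshes. For fine meshes and even $p$, the worst case over all kernels is exactly the factor of plain parareal. We also show that alignment matters more here than for multistep methods, since a common shift leaves a factor as large as $0.229$ even with an exact CP.

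Section 2 describes the algorithm, and Section 3 proves its uniform convergence. Section 4 discusses the size of the factor and the role of the hypotheses. Section 5 gives the sharp comparison with plain parareal, and Section 6 treats nonlinear problems.

Throughout, $A$ is a self-adjoint operator on a real Hilbert space $H$, with $A\ge cI$ for some $c>0$. The space $H$ may be a finite element space. We set $V=D(A^{1/2})$ and $\|v\|_V=\|A^{1/2}v\|$, and write $(\cdot,\cdot)$ for both the inner product of $H$ and the duality between $V'$ and $V$. Inequalities between self-adjoint operators are meant in the sense of quadratic forms.

## 2. Memory variant of the parareal algorithm

Given $u_0\in H$ and $f\in L^2(0,T;V')$, we consider
$$
\partial_t\big(\kappa*(u-u_0)\big)+Au=f,\quad 0<t<T,\qquad (\kappa*v)(t)=\int_0^t\kappa(t-r)v(r)\,dr. \tag{2.1}
$$

**Assumption 2.1.** The kernel $\kappa\in L^1(0,T)$ is completely monotone, that is, $\kappa(t)=\int_{[0,\infty)}e^{-st}\mu(ds)$ with a nonzero positive measure $\mu$.

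The Caputo derivative corresponds to $\kappa(t)=t^{-\alpha}/\Gamma(1-\alpha)$. Multi-term, distributed-order and tempered kernels are also included.

Let $0=T_0<\dots<T_N=T$ be arbitrary, and set $I_n=(T_n,T_{n+1})$ and $\Delta_n=T_{n+1}-T_n$. Each window $I_n$ is divided arbitrarily into fine intervals. We denote by $\sigma$ the largest ratio of a fine step to the length of its window.

Fix integers $0\le p\le q$. The fine space $X_n$ consists of the $V$-valued discontinuous piecewise polynomials on $I_n$, with a prescribed degree of at least $q$ on each fine interval. The coarse space $X_n^c\subset X_n$ consists of the polynomials of degree at most $p$ on $I_n$. Functions are extended by zero, and $X=\bigoplus_nX_n$, $X^c=\bigoplus_nX_n^c$. Define
$$
b(v,w)=\int_0^T\big(\partial_t(\kappa*v)+Av,w\big)\,dt,\qquad \ell(w)=\int_0^T(f+\kappa u_0,w)\,dt .
$$
The fine solution $U\in X$ is given by the DG scheme
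$$
b(U,w)=\ell(w)\qquad\forall w\in X. \tag{2.2}
$$
For piecewise constants on a uniform mesh, this is the L1 scheme with averaged source. We use the energy norm and its dual,
$$
\|v\|_{\mathcal E}=b(v,v)^{1/2},\qquad \|r\|_*=\sup_{0\ne w\in X}\frac{r(w)}{\|w\|_{\mathcal E}} .
$$
We shall see that $\|v\|_{\mathcal E}\ge\|v\|_{L^2(0,T;V)}$, so all the discrete problems are uniquely solvable.

### 2.1. Parareal algorithm with aligned history corrections

Let $v_{<n}$ be the restriction of $v\in X$ to $(0,T_n)$. The propagators $F_n(v)\in X_n$ and $G_n(v)\in X_n^c$ are defined by
$$
b\big(v_{<n}+F_n(v),w\big)=\ell(w)\quad\forall w\in X_n,\qquad b\big(v_{<n}+G_n(v),w\big)=\ell(w)\quad\forall w\in X_n^c .
$$
As in [24], both take the history as their argument.

> **Algorithm 1** (parareal with aligned history corrections).
>
> 1. **Initialization:** choose $U^0\in X$, for example $U^0=0$.
> 2. **For** $k=0,1,\dots$:
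>    - **In parallel**, compute $\widetilde U^k|_{I_n}=F_n(U^k)$ for $n=0,\dots,N-1$.
>    - **Sequentially**, for $n=0,\dots,N-1$, set
> $$U^{k+1}(t)=\widetilde U^k(t)+G_n(U^{k+1})(t)-G_n(U^k)(t),\qquad t\in I_n. \tag{2.3}$$

In the terminology of [3], (2.3) is a Type (II) update: the value at time $t$ receives the coarse correction at time $t$. A Type (I) update would add the correction at $T_{n+1}$ throughout $I_n$. The two coincide only for $p=0$.

The correction $c=U^{k+1}-\widetilde U^k\in X^c$ solves
$$
b(c,w)=\ell(w)-b(\widetilde U^k,w)\qquad\forall w\in X^c .
$$
Hence the sequential part is one ordinary coarse DG computation with $N$ steps. All fine history integrals involve known functions and can be evaluated in parallel.

To state the convergence factors, let $R_p$ be the Padé approximant of $e^{-x}$ of type $(p,p+1)$. It is the stability function of the DG method of degree $p$ for equations without memory [12]. The classical formula (see [5])
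$$
R_p(x)=\frac{\int_0^\infty t^{p+1}(t-x)^pe^{-t}\,dt}{\int_0^\infty t^p(t+x)^{p+1}e^{-t}\,dt}
$$
gives, on splitting the upper integral at $t=x$,
$$
R_p(x)-e^{-x}=(-1)^p\delta_p(x),\qquad \delta_p(x)=\frac{\int_0^xt^{p+1}(x-t)^pe^{-t}\,dt}{\int_0^\infty t^p(t+x)^{p+1}e^{-t}\,dt}>0. \tag{2.4}
$$
We define
$$
\eta_p=\sup_{x>0}\frac{\delta_p(x)}{1-e^{-x}},\qquad \gamma_p=\frac{\eta_p}{1-\eta_p},\qquad \gamma_{\rm lin}(R_p)=\sup_{x>0}\frac{\delta_p(x)}{1-|R_p(x)|}.
$$
The last number is the convergence factor of plain parareal with an exact FP [8]. For even $p$ we have $R_p=e^{-x}+\delta_p>0$, and hence $\gamma_{\rm lin}(R_p)=\gamma_p$. In particular, $\gamma_0=0.29842\ldots<0.3$ by [8], and $\eta_0<0.23$.

## 3. Convergence analysis

Our constants will not depend on $\kappa$. It therefore suffices to consider
$$
\kappa(t)=\sum_{i=1}^m\mu_ie^{-s_it},\qquad \mu_i,s_i>0. \tag{3.1}
$$
Indeed, every admissible kernel is an $L^1(0,T)$ limit of such sums, by dominated convergence applied to right-endpoint Riemann sums of its Laplace integral. For $v\in X$ we have $\partial_t(\kappa*v)=\kappa*dv$, where $dv$ is a finite measure. On fixed meshes, $b$ and $\ell$ thus depend continuously on $\kappa\in L^1(0,T)$. By the coercivity shown below, so do $U$, $U^k$ and both norms. The exponential sums serve only the proof; the algorithm does not require them.

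### 3.1. Recursion derivation

We use the diffusive representation of the memory; see, e.g., [19]. Let $Z=H^m$, with inner product $\langle a,c\rangle=\sum_i(\mu_i/s_i)(a_i,c_i)$ and norm $\|\cdot\|$. Set
$$
S=\operatorname{diag}(s_i),\qquad \iota v=(v,\dots,v),\qquad \iota^*a=\sum_i\frac{\mu_i}{s_i}a_i .
$$
A *trajectory* on a time interval is a pair $(v,z)$ with
$$
z'+Sz=S\iota v. \tag{3.2}
$$
The *state* of $v\in X$ is the solution $z$ with $z(0)=0$. It satisfies $\iota^*z=\kappa*v$, so that $b(v,w)=\int_0^T(\iota^*z'+Av,w)\,dt$.

Since $\iota v=z+S^{-1}z'$, every trajectory on $I_n$ satisfies
$$
\int_{I_n}(\iota^*z'+Av,v)\,dt=\tfrac12\|z(T_{n+1})\|^2-\tfrac12\|z(T_n)\|^2+D_n(v,z), \tag{3.3}
$$
where
$$
D_n(v,z)=\int_{I_n}\big(\|S^{-1/2}z'\|^2+\|v\|_V^2\big)\,dt .
$$
In particular, for $v\in X$ with state $z$,
$$
\|v\|_{\mathcal E}^2=\tfrac12\|z(T)\|^2+\sum_nD_n(v,z)\ \ge\ \|v\|_{L^2(0,T;V)}^2. \tag{3.4}
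$$

The *free fine trajectory from* $a\in Z$ is the trajectory on $I_n$ with $v\in X_n$, $z(T_n)=a$ and
$$
\int_{I_n}(\iota^*z'+Av,w)\,dt=0\qquad\forall w\in X_n. \tag{3.5}
$$
We write $z(T_{n+1})=\mathbf F_na$. Replacing $X_n$ by $X_n^c$ defines the free coarse trajectory and the operator $\mathbf G_n$. Let $Q_j(\theta)$ denote the corresponding operator for a single step of length $\theta$ and degree $j$. Then $\mathbf G_n=Q_p(\Delta_n)$, and $\mathbf F_n$ is a product of such operators, one for each fine interval.

Let $e^k=U^k-U$, and let $z_n^k$ be its state at $T_n$. Since $U|_{I_n}=F_n(U)$, the update (2.3) shows that $e^{k+1}$ and its state form, on $I_n$, the sum of two trajectories:

- the free fine trajectory from $z_n^k$;
- the free coarse trajectory from $z_n^{k+1}-z_n^k$.

Alignment is used here, because the correction must equal the coarse solution at every time in the window. Evaluating at $T_{n+1}$, we obtain a recursion on the coarse grid:
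$$
z_{n+1}^{k+1}=\mathbf G_nz_n^{k+1}+(\mathbf F_n-\mathbf G_n)z_n^k,\qquad z_0^{k}=0. \tag{3.6}
$$

To study it, we introduce
$$
K=\iota A^{-1}\iota^*,\qquad M=S^{-1}+K,\qquad \Lambda=M^{-1}.
$$
These operators are bounded and self-adjoint, $K\ge0$, and $\Lambda$ is positive definite. If $P$ is the $L^2$ projection in time onto the discrete space, then (3.5) reads $v=-A^{-1}\iota^*Pz'$. Hence
$$
S^{-1}z'+KPz'+z=0. \tag{3.7}
$$
For $P=I$, the evolution operator is $E(\theta)=e^{-\theta\Lambda}$. We set
$$
W(\theta)=I-E(\theta),\qquad |a|_\theta=\|W(\theta)^{1/2}a\|,\qquad \mathcal N_k^2=\sum_{n=0}^{N-1}|z_n^k|_{\Delta_n}^2 .
$$

### 3.2. Preliminary estimates

If $B$ is self-adjoint and $\pm B\le W$, then polarization and scaling give
$$
|\langle Ba,c\rangle|\le\|W^{1/2}a\|\,\|W^{1/2}c\|. \tag{3.8}
$$
The following stability estimate replaces the geometric series of the scalar theory.

**Lemma 3.1.** *Let $B_n,W_n$ be self-adjoint, with $0\le W_n\le I$ and $\pm B_n\le I-W_n$. If $a_{n+1}=B_na_n+W_n^{1/2}g_n$, then*
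$$
\|a_N\|^2+\sum_{n<N}\|W_n^{1/2}a_n\|^2\le\|a_0\|^2+\sum_{n<N}\|g_n\|^2 .
$$

*Proof.* By (3.8) and the Cauchy–Schwarz inequality, for every $c$,
$$
\begin{aligned}
\langle a_{n+1},c\rangle&\le\|(I-W_n)^{1/2}a_n\|\,\|(I-W_n)^{1/2}c\|+\|g_n\|\,\|W_n^{1/2}c\|\\
&\le\big(\|a_n\|^2-\|W_n^{1/2}a_n\|^2+\|g_n\|^2\big)^{1/2}\|c\| .
\end{aligned}
$$
Take $c=a_{n+1}$, square, and sum. ∎

**Lemma 3.2.** *For all $p\ge0$, we have $\delta_p(x)\le(1-e^{-x})^2$, $\eta_{p+1}\le\eta_p$ and $\gamma_p\le1/(2p+1)$.*

*Proof.* Put $n=p+1$. Let $\Gamma_j$ be gamma random variables of shape $j$, and let $\mathrm B_{i,j}$ be beta variables, all independent, with $\mathrm B_{1,0}=1$. Since $\mathbb P(\mathrm B_{1,n-1}>r)=(1-r)^{n-1}$ for $0\le r<1$, formula (2.4) becomes
$$
\delta_p(ny)=\frac1y\,\frac{\pi_n(y)}{d_n(y)},\qquad \pi_n(y)=\mathbb P\big(\Gamma_{n+1}<ny\,\mathrm B_{1,n-1}\big),\quad d_n(y)=\mathbb E\Big(1+\frac{\Gamma_n}{ny}\Big)^n .
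$$
With $x=ny$, we have $\pi_n\le\mathbb P(\Gamma_2<x)\le(1-e^{-x})^2$. Jensen's inequality gives $d_n\ge(1+1/y)^n$. The function $r(1+r)^{-n}$ is at most $1$, and for $n\ge2$ its maximum is $n^{-1}(1-1/n)^{n-1}\le1/(2n)$. This proves the first claim. Together with $\eta_0<0.23$, it also proves the third.

For the second claim, observe first that
$$
d_n(y)=\sum_{j=0}^n\frac{y^{-j}}{j!}\prod_{i=0}^{j-1}\Big(n-\frac{i^2}n\Big)
$$
increases with $n$. Next, $\Gamma_{n+1}$ has the law of $\Gamma_{n+2}\mathrm B_{n+1,1}$, and $\mathrm B_{1,n}$ has the law of $\mathrm B_{1,n-1}\mathrm B_{n,1}$. With $\Xi=\Gamma_{n+2}/\mathrm B_{1,n-1}$, it follows that
$$
\pi_n(y)=\mathbb P\Big(\Xi\,\frac{\mathrm B_{n+1,1}}n<y\Big),\qquad \pi_{n+1}(y)=\mathbb P\Big(\Xi\,\frac1{(n+1)\mathrm B_{n,1}}<y\Big).
$$
The two factors multiplying $\Xi$ have distribution functions $\min\{1,(nt)^{n+1}\}$ and $\big(1-((n+1)t)^{-n}\big)_+$. The first dominates the second, because Bernoulli's inequality gives
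$$
(nt)^{n+1}+((n+1)t)^{-n}\ge n(n+1)t+\frac n{(n+1)t}-(2n-1)\ge1 .
$$
Thus $\pi_{n+1}\le\pi_n$, and $\delta_{p+1}((n+1)y)\le\delta_p(ny)$. Since $1-e^{-x}$ is increasing, $\eta_{p+1}\le\eta_p$. ∎

The next theorem is the central estimate. Its proof uses an operator version of Lambert's continued fraction.

**Theorem 3.3.** *The operator $Q_p(\theta)$ is self-adjoint. For even $p$,*
$$
R_{p+1}(\theta\Lambda)\le Q_p(\theta)\le R_p(\theta\Lambda),
$$
*and for odd $p$ the reverse inequalities hold. Consequently,*
$$
\pm\big(Q_p(\theta)-E(\theta)\big)\le\eta_pW(\theta),\qquad \pm\big(Q_p(\theta)-E(\theta)\big)\le W(\theta)^2. \tag{3.9}
$$

*Proof.* Replacing $S$ by $\theta S$ and $K$ by $K/\theta$ in (3.7), we may assume that the interval is $(0,1)$.

**Step (I): a three-term recurrence.** The Legendre polynomials $L_j=\frac1{j!}\frac{d^j}{dt^j}(t-t^2)^j$ satisfy
$$
\int_0^1L_j^2\,dt=\frac1{2j+1},\qquad (4j+2)\int_0^tL_j\,dr=L_{j-1}-L_{j+1},
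$$
where $L_{-1}=L_0$. Let $z(0)=a$, $y=-z'$ and $y_j=\int_0^1yL_j\,dt$. Equation (3.7) reads $(S^{-1}+KP)y+\int_0^ty\,dr=a$. Put $y_{-1}=2a-y_0$. Comparing Legendre coefficients gives
$$
y_{j-1}=(4j+2)M_jy_j+y_{j+1},\quad j\ge0,\qquad M_j=\begin{cases}M,&j\le p,\\ S^{-1},&j>p.\end{cases} \tag{3.10}
$$
Moreover, $y_j\to0$ and $z(1)=a-y_0=y_{-1}-a$.

**Step (II): the tail.** For $s>0$, let $m_j(s)=\int_0^1e^{-st}L_j\,dt$. By Step (I) with $K=0$, these numbers satisfy $m_{j-1}=(4j+2)m_j/s+m_{j+1}$ for $j\ge1$. Integration by parts gives
$$
m_j=\frac{s^j}{j!}\int_0^1e^{-st}(t-t^2)^j\,dt=\frac{s^{j-1}}{(j-1)!}\int_0^1e^{-st}(t-t^2)^{j-1}(1-2t)\,dt ,
$$
so $0<m_j<m_{j-1}$. The ratios $\beta_j=m_j/m_{j-1}$ obey $1/\beta_j=(4j+2)/s+\beta_{j+1}$, and therefore
$$
\Big(\frac{4j+2}s+1\Big)^{-1}\le\beta_j(s)\le1. \tag{3.11}
$$
For $j\ge p$, the vector $m_{j+1}(S)y_j-m_j(S)y_{j+1}$ only changes sign when $j$ increases by one. It also tends to zero, so it vanishes. Hence $y_{p+1}=\beta_{p+1}(S)y_p$.

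**Step (III): monotonicity.** For self-adjoint $B\ge0$, define
$$
\Phi_j(B)=\big((4j+2)M+B\big)^{-1},\qquad \Psi_p(B)=2\big(I+\Phi_0\circ\dots\circ\Phi_p(B)\big)^{-1}-I .
$$
Solving (3.10) downwards from $j=p$ and using $y_{-1}+y_0=2a$, we find
$$
Q_p(1)=\Psi_p\big(\beta_{p+1}(S)\big). \tag{3.12}
$$
This operator is self-adjoint. The map $\Psi_p$ contains $p+2$ inversions, so it preserves order for even $p$ and reverses it for odd $p$. By (3.11) and $S^{-1}\le M$,
$$
\Phi_{p+1}(I)\le\big((4p+6)S^{-1}+I\big)^{-1}\le\beta_{p+1}(S)\le I .
$$
Thus $Q_p(1)$ lies between $\Psi_p(I)$ and $\Psi_p(\Phi_{p+1}(I))=\Psi_{p+1}(I)$, in the asserted order.

**Step (IV): identification of the bounds.** It remains to show that $\Psi_p(I)=R_p(\Lambda)$. This is a scalar statement, so let $M=1/x$. Run (3.10) downwards from $y_p=1$ and $y_{p+1}=\beta\ge0$. Then $\Psi_p(\beta)=(y_{-1}-y_0)/(y_{-1}+y_0)$.

For $\beta=1$, the numerator and denominator are polynomials of degree $p+1$ in $1/x$, and the numerator has no constant term. Hence $\Psi_p(1)$ is a rational function of type $(p,p+1)$. For two values $\beta,\tilde\beta$, the recurrence gives $|y_{-1}\tilde y_0-y_0\tilde y_{-1}|=|\beta-\tilde\beta|$ and $y_{-1},\tilde y_{-1}\ge x^{-p-1}$. By (3.12) with $K=0$, we have $e^{-x}=\Psi_p(\beta_{p+1}(x))$. Therefore $|\Psi_p(1)-e^{-x}|\le2x^{2p+2}$, which characterizes $R_p$.

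Finally, (3.9) follows from (2.4), Lemma 3.2 and the spectral theorem for $\Lambda$. ∎

The fine propagator is a product of noncommuting steps and is in general not self-adjoint. Nevertheless, it satisfies a similar estimate.

**Lemma 3.4.** *Let $\mathbf F=Q^{(J)}\cdots Q^{(1)}$, where $Q^{(j)}=Q_{q_j}(\tau_j)$ and $q_j\ge q$. With $\theta=\sum_j\tau_j$,*
$$
\big|\langle(\mathbf F-E(\theta))a,c\rangle\big|\le\gamma_q|a|_\theta|c|_\theta\qquad\forall a,c\in Z. \tag{3.13}
$$

*Proof.* Put $t_j=\tau_1+\dots+\tau_j$. The inequality $(1-e^{-\tau_jx})e^{-2t_{j-1}x}\le e^{-t_{j-1}x}-e^{-t_jx}$ gives
$$
\sum_j|E(t_{j-1})a|_{\tau_j}^2\le|a|_\theta^2. \tag{3.14}
$$
Let $a_j=Q^{(j)}\cdots Q^{(1)}a$ and $d_j=a_j-E(t_j)a$. Then $d_0=0$ and
$$
d_j=E(\tau_j)d_{j-1}+\big(Q^{(j)}-E(\tau_j)\big)a_{j-1}.
$$
By (3.8), (3.9) and $\eta_{q_j}\le\eta_q$, the last term equals $W(\tau_j)^{1/2}g_j$ with $\|g_j\|\le\eta_q|a_{j-1}|_{\tau_j}$. Lemma 3.1 yields $\sum_j|d_{j-1}|_{\tau_j}^2\le\eta_q^2\sum_j|a_{j-1}|_{\tau_j}^2$. Combining this with (3.14), we get
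$$
\Big(\sum_j|a_{j-1}|_{\tau_j}^2\Big)^{1/2}\le\frac{|a|_\theta}{1-\eta_q}. \tag{3.15}
$$
Now let $c_j=Q^{(j+1)}\cdots Q^{(J)}c$. Telescoping gives
$$
\langle(\mathbf F-E(\theta))a,c\rangle=\sum_j\big\langle\big(Q^{(j)}-E(\tau_j)\big)E(t_{j-1})a,\,c_j\big\rangle. \tag{3.16}
$$
The $j$-th term is at most $\eta_q|E(t_{j-1})a|_{\tau_j}|c_j|_{\tau_j}$ in modulus. Apply the Cauchy–Schwarz inequality, (3.14), and (3.15) for the steps in reverse order. ∎

The last lemma relates the state to the energy norm.

**Lemma 3.5.** *The following estimates hold.*

(i) *A free fine or coarse trajectory from $a$ satisfies $\frac49|a|_{\Delta_n}^2\le D_n\le1.3\,|a|_{\Delta_n}^2$.*

(ii) *Let $(v,z)$ be any trajectory on $I_n$ with $v\in X_n$. Let $r(w)$ be the left-hand side of (3.5), and let $\|r\|_{*,n}$ be the supremum of $r(w)/\|w\|_{\mathcal E}$ over $X_n$. Then*
$$|z(T_n)|_{\Delta_n}\le\tfrac32\big(D_n(v,z)^{1/2}+\|r\|_{*,n}\big).$$

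(iii) $\mathcal N_0\le\frac32(1+\sqrt2)\,\|b(e^0,\cdot)\|_*$.

*Proof.* (i) Let $\mathbf Fa$ be the final state. By (3.3) and (3.13),
$$
2D_n=\|a\|^2-\|\mathbf Fa\|^2\le2\langle a-\mathbf Fa,a\rangle\le2(1+\gamma_0)|a|_{\Delta_n}^2 .
$$
Also, $\mathbf Fa=E(\Delta_n)a+W(\Delta_n)^{1/2}g$ with $\|g\|\le\gamma_0|a|_{\Delta_n}$. One step of Lemma 3.1 gives $2D_n\ge(1-\gamma_0^2)|a|_{\Delta_n}^2\ge\frac89|a|_{\Delta_n}^2$.

(ii) Let $(\tilde v,\tilde z)$ be the free fine trajectory from $z(T_n)$. The difference $w=v-\tilde v$ starts from the zero state, so $\|w\|_{\mathcal E}^2=r(w)$. Hence $D_n(w,z-\tilde z)\le\|w\|_{\mathcal E}^2\le\|r\|_{*,n}^2$. Now use (i) and the triangle inequality for the seminorm $D_n^{1/2}$.

(iii) For $w=\sum_nw_n$ with $w_n\in X_n$,
$$
\|w\|_{\mathcal E}^2=\int_0^T\big(\|w\|_V^2+\kappa(0)\|w\|^2\big)\,dt-\iint_{t'<t}|\kappa'(t-t')|\,\big(w(t),w(t')\big)\,dt'\,dt. \tag{3.17}
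$$
Split the integral of $|\kappa'(t-t')|\,\|w(t)\|\,\|w(t')\|$ over $t'<t$ into the part $\Sigma_1$ where $t,t'$ lie in the same window and the remainder $\Sigma_2$. Since $\int_0^\infty|\kappa'|=\kappa(0)$, Young's inequality gives
$$
\Sigma_2\le\kappa(0)\int_0^T\|w\|^2\,dt-\Sigma_1\le\sum_n\|w_n\|_{\mathcal E}^2 .
$$
Therefore $\|w\|_{\mathcal E}^2\le\sum_n\|w_n\|_{\mathcal E}^2+\Sigma_2\le2\sum_n\|w_n\|_{\mathcal E}^2$.

Let $r=b(e^0,\cdot)$, and choose $w_n$ with $r(w_n)=\|w_n\|_{\mathcal E}^2=\|r\|_{*,n}^2$. Testing $r$ with their sum shows that $\sum_n\|r\|_{*,n}^2\le2\|r\|_*^2$. Finally, sum (ii) in the $\ell^2$ sense, and use (3.4) and $\|e^0\|_{\mathcal E}\le\|r\|_*$. ∎

### 3.3. Error estimate

**Theorem 3.6.** *Let Assumption 2.1 hold, let $U^0\in X$, and set $r^0=\ell-b(U^0,\cdot)$. On arbitrary coarse and fine meshes, Algorithm 1 satisfies*
$$
\|U^{k+1}-U\|_{\mathcal E}\le13\,\rho^k\,\|r^0\|_*,\qquad k\ge0, \tag{3.18}
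$$
*with*
$$
\rho=\gamma_p+(1+\gamma_p)\gamma_q<0.69 .
$$
*For $U^0=0$, we have $\|r^0\|_*\le\|f\|_{L^2(0,T;V')}+\big(2\int_0^T\kappa\,dt\big)^{1/2}\|u_0\|$.*

*Proof.* Write $W_n=W(\Delta_n)$. Suppose that (3.13) holds for every $\mathbf F_n$ with a constant $\varepsilon\le\gamma_q$ in place of $\gamma_q$. By (3.9),
$$
\pm\mathbf G_n\le E(\Delta_n)+\eta_pW_n=I-(1-\eta_p)W_n,\qquad \|W_n^{-1/2}(\mathbf F_n-\mathbf G_n)a\|\le(\eta_p+\varepsilon)|a|_{\Delta_n}.
$$
We apply Lemma 3.1 to (3.6), with the weights $(1-\eta_p)W_n$. After division by $1-\eta_p$, this gives
$$
\|z_N^{k+1}\|^2+\mathcal N_{k+1}^2\le\rho_\varepsilon^2\,\mathcal N_k^2,\qquad \rho_\varepsilon=\frac{\eta_p+\varepsilon}{1-\eta_p}=\gamma_p+(1+\gamma_p)\varepsilon. \tag{3.19}
$$
By Lemma 3.4 we may take $\varepsilon=\gamma_q$. Lemma 3.2 gives $\rho\le2\gamma_0+\gamma_0^2<0.69$.

On each window, $e^{k+1}$ is the sum of the two free trajectories described before (3.6). Hence (3.4) and Lemma 3.5(i) yield
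$$
\|e^{k+1}\|_{\mathcal E}^2\le\tfrac12\|z_N^{k+1}\|^2+1.3\,(2\mathcal N_k+\mathcal N_{k+1})^2. \tag{3.20}
$$
By (3.19), the right-hand side is at most $12.2\,\rho_\varepsilon^{2k}\mathcal N_0^2$. Since $b(e^0,\cdot)=-r^0$, Lemma 3.5(iii) proves (3.18).

For the last assertion, insert $2(w(t),w(t'))\le\|w(t)\|^2+\|w(t')\|^2$ in (3.17). This gives $\|w\|_{\mathcal E}^2\ge\frac12\int_0^T\kappa\|w\|^2\,dt$, and the bound for $\ell$ follows from the Cauchy–Schwarz inequality. ∎

**Remark 3.7.** The theorem applies to the nonsmooth initial values $u_0\in H$, and requires no regularity of the solution. It also applies unchanged when the kernel is replaced by a sum (3.1) for fast evaluation, as in [11], whatever the number of terms.

## 4. Discussion of the convergence properties

### 4.1. Size of the convergence factor

Table 1 lists rounded values obtained by maximizing the explicit functions of Section 2. The proofs use only the known value of $\gamma_0$. The last row is the bound of Theorem 3.6 for the least favourable choice $q=p$. By Lemma 3.2, it is $O(1/p)$.

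**Table 1.** Convergence factors for four coarse degrees.

| $p$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| plain parareal, $\gamma_{\rm lin}(R_p)$ | 0.298 | 0.109 | 0.068 | 0.049 |
| any kernel, $\sigma\to0$: $\gamma_p$ | 0.298 | 0.109 | 0.068 | 0.049 |
| any kernel, any mesh: $2\gamma_p+\gamma_p^2$ | 0.686 | 0.230 | 0.140 | 0.101 |

### 4.2. Comparison of the two types of update

Consider the model
$$
H=\mathbb R,\qquad A=\lambda,\qquad \kappa(t)=se^{-st},\qquad \Delta_n=1, \tag{4.1}
$$
with the same fine mesh in each window. Then $Z=\mathbb R$ and $\Lambda=(1/s+1/\lambda)^{-1}$. The recursion (3.6) is multiplication by a lower triangular Toeplitz matrix with symbol $(\mathbf F-\mathbf G)\zeta/(1-\mathbf G\zeta)$. As $N\to\infty$, the $\ell^2$ norm of its $k$-th power tends to the $k$-th power of
$$
\frac{|\mathbf F-\mathbf G|}{1-|\mathbf G|}. \tag{4.2}
$$

Let both propagators be exact. The aligned update then converges in one iteration. For the Type (I) update, note that the exact solution from the state $a$ is $v(t)=(1-\Lambda/s)e^{-\Lambda t}a$. Adding the constant $v(1)$ on the window leads to (3.6) with
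$$
\mathbf F=e^{-\Lambda},\qquad \mathbf G=e^{-s}+(1-e^{-s})(1-\Lambda/s)e^{-\Lambda}.
$$
As $\lambda\to0$, the factor (4.2) tends to
$$
1-\frac s{(1+s)(1-e^{-s})}=\frac{\delta_0(s)}{1-e^{-s}},
$$
whose maximum is $\eta_0>0.229$. Thus a common shift with the *exact* CP can be slower than the aligned update with $p=1$. For BDF2, the gap between the two types vanishes as the coarsening ratio grows [3]. With memory, it persists.

### 4.3. The assumption on the kernel

It is not enough that $\kappa$ be nonnegative and nonincreasing. Let $\kappa$ be the characteristic function of $(0,1)$, so that $\partial_t(\kappa*v)(t)=v(t)-v(t-1)$. Take $A=\lambda$, unit windows and identical fine spaces $X_n\ne X_n^c$. Choose $e^0$ orthogonal to $X_n^c$ on every window. By induction, all coarse corrections vanish and
$$
e^{k+1}(t)=\frac{e^k(t-1)}{1+\lambda}.
$$
Hence no factor below one is uniform in $\lambda$ and $T$.

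## 5. Connection with plain parareal

We now show that memory does not worsen the convergence factor once the fine mesh is sufficiently fine.

### 5.1. Preliminary estimate

**Lemma 5.1.** *In the setting of Lemma 3.4, let $\tau=\max_j\tau_j$. Then (3.13) also holds with $4\sqrt{\tau/\theta}$ in place of $\gamma_q$.*

*Proof.* By (3.8) and the second bound in (3.9), the $j$-th term of (3.16) is at most $\|W(\tau_j)E(t_{j-1})a\|\,|c_j|_{\tau_j}$ in modulus. As in (3.14), $\sum_j\|W(\tau_j)E(t_{j-1})a\|^2\le|a|_\tau^2$. Using (3.15), and then repeating the argument for the adjoint, we obtain
$$
\big|\langle(\mathbf F-E(\theta))a,c\rangle\big|\le1.3\min\big\{|a|_\tau|c|_\theta,\ |a|_\theta|c|_\tau\big\}. \tag{5.1}
$$
The same right-hand side bounds the error of any block of consecutive steps, since $|\cdot|_\theta$ increases with $\theta$.

By concavity, $|\cdot|_{\tau_j}^2\ge(\tau_j/\tau)|\cdot|_\tau^2$. The steps with $t_{j-1}\le\theta/2$ have total length at least $\theta/2$. Hence (3.15) provides an index $i$ such that
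$$
t_i\le\theta/2,\qquad |a_i|_\tau\le1.3\sqrt{2\tau/\theta}\,|a|_\theta .
$$
Write $\mathbf F=\mathbf F''\mathbf F'$, where $\mathbf F'$ consists of the first $i$ steps, and put $E'=E(t_i)$ and $E''=E(\theta-t_i)$. Then
$$
\langle(\mathbf F-E(\theta))a,c\rangle=\langle(\mathbf F''-E'')a_i,c\rangle+\langle(\mathbf F'-E')a,E''c\rangle .
$$
Since $(1-e^{-\tau x})e^{-\theta x}\le(\tau/\theta)(1-e^{-\theta x})$, we have $|E''c|_\tau\le\sqrt{\tau/\theta}\,|c|_\theta$. Applying (5.1) to both terms gives the constant $1.3(1.3\sqrt2+1)<4$. ∎

### 5.2. Sharp error estimates

Let $\rho_p^*$ be the infimum of all $\rho$ with the following property: there are $C,\sigma_0>0$ such that $\|e^{k+1}\|_{\mathcal E}\le C\rho^k\|r^0\|_*$ for all $k$, all admissible kernels, operators, final times and initial iterates, and all meshes with $\sigma\le\sigma_0$.

**Theorem 5.2.** *Estimate (3.18) holds with*
$$
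\rho=\gamma_p+(1+\gamma_p)\min\{\gamma_q,\,4\sqrt\sigma\}.
$$
*Moreover, $\gamma_{\rm lin}(R_p)\le\rho_p^*\le\gamma_p$. In particular,*
$$
\rho_p^*=\gamma_{\rm lin}(R_p)\quad\text{for even }p,\qquad \frac{\gamma_p}{1+2\gamma_p}\le\rho_p^*\le\gamma_p\quad\text{for odd }p .
$$

*Proof.* By Lemma 5.1, we may take $\varepsilon=\min\{\gamma_q,4\sqrt\sigma\}$ in (3.19). This proves the first assertion, and hence $\rho_p^*\le\gamma_p$.

For the lower bound, let $\rho$ have the stated property, and consider (4.1). In the next two estimates, $C'$ depends only on $s$ and $\lambda$. Any sequence $(z_n^0)_{n=1}^N$ is the state sequence of the piecewise constant error
$$
e^0|_{I_n}=\frac{z_{n+1}^0-e^{-s}z_n^0}{1-e^{-s}} .
$$
Since $|b(v,w)|\le(2s+\lambda)\|v\|_{L^2}\|w\|_{L^2}$, we have $\|r^0\|_*\le C'\|z^0\|_{\ell^2}$. Also, (3.2) gives $\|z^{k+1}\|_{\ell^2}\le C'\|e^{k+1}\|_{\mathcal E}$. Letting first $N\to\infty$ and then $k\to\infty$, we see that (4.2) is at most $\rho$.

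Now let $\sigma\to0$ and then $s\to\infty$. By Lemma 5.1, $\mathbf F\to e^{-\lambda}$. By (3.11) and (3.12), $\mathbf G\to R_p(\lambda)$. Taking the supremum over $\lambda$ yields $\rho\ge\gamma_{\rm lin}(R_p)$.

For even $p$, this number equals $\gamma_p$. For odd $p$, the inequality $1-|R_p|\le1-e^{-x}+\delta_p$ gives $\gamma_{\rm lin}(R_p)\ge\eta_p/(1+\eta_p)=\gamma_p/(1+2\gamma_p)$. ∎

For $p=0$, the coarse step is explicit. Let $v$ be constant on $(0,\theta)$, let $z(0)=a$, and put $\xi=a-z(\theta)$. Then (3.2) and (3.5) give $\xi=(I-e^{-\theta S})(a-\iota v)$ and $\iota^*\xi=\theta Av$. Hence
$$
\big(I-Q_0(\theta)\big)^{-1}=(I-e^{-\theta S})^{-1}+K/\theta. \tag{5.2}
$$
Set $Y_n=I-\mathbf G_n$ and $\widetilde{\mathcal N}_k^2=\sum_n\langle Y_nz_n^k,z_n^k\rangle$. By (5.2), the inequality $(1-e^{-x})^{-1}\le1+1/x$, and (3.9),
$$
I\le Y_n^{-1}\le I+M/\Delta_n,\qquad 0.77\,W(\Delta_n)\le Y_n\le1.23\,W(\Delta_n). \tag{5.3}
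$$
In particular, $\mathbf G_n\ge0$, so Lemma 3.1 applies with $B_n=\mathbf G_n$ and the weights $Y_n$. This removes the term $\sqrt\sigma$ for the L1 scheme.

**Theorem 5.3.** *Let $p=0$, and let the fine scheme be piecewise constant with equal steps within each window. This includes the L1 scheme on a uniform mesh. Then, for any numbers of fine steps and with an absolute constant $C$,*
$$
\|U^{k+1}-U\|_{\mathcal E}\le C\gamma_0^k\,\|r^0\|_*,\qquad \gamma_0=0.2984\ldots
$$

*Proof.* Fix a window with $J$ steps of length $\tau$. Define
$$
\widehat S=J(e^{\tau S}-I),\qquad \widehat M=\widehat S^{-1}+K/\Delta_n,\qquad h(x)=1-(1+x/J)^{-J}.
$$
By (5.2), $(I-Q_0(\tau))^{-1}=I+J\widehat M$. Consequently,
$$
I-\mathbf F_n=h(\widehat M^{-1}),\qquad Y_n^{-1}=h(\widehat S)^{-1}+K/\Delta_n .
$$
The definition of $\gamma_0$ gives
$$
\frac x{1+x}\le h(x)\le1-e^{-x}\le(1+\gamma_0)\frac x{1+x}.
$$
Therefore both $I-\mathbf F_n$ and $Y_n$ lie between $(I+\widehat M)^{-1}$ and $(1+\gamma_0)(I+\widehat M)^{-1}$. It follows that
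$$
\pm(\mathbf F_n-\mathbf G_n)\le\gamma_0(I+\widehat M)^{-1}\le\gamma_0Y_n .
$$
Lemma 3.1 and (3.8) now give $\|z_N^{k+1}\|^2+\widetilde{\mathcal N}_{k+1}^2\le\gamma_0^2\widetilde{\mathcal N}_k^2$. We conclude by (5.3), (3.20) and Lemma 3.5(iii). ∎

## 6. Further discussion: nonlinear problems

Finally, we consider
$$
\partial_t\big(\kappa*(u-u_0)\big)+\mathcal A(t,u)=f,
$$
where $\mathcal A(t,\cdot):V\to V'$ is measurable in $t$ and $\mathcal A(\cdot,0)\in L^2(0,T;V')$.

**Assumption 6.1.** There is $\nu\in(0,1]$ such that, for almost every $t$ and all $v_1,v_2\in V$, the differences $v=v_1-v_2$ and $g=\mathcal A(t,v_1)-\mathcal A(t,v_2)$ satisfy
$$
\|g\|_{V'}^2\le(g,v),\qquad \nu\|v\|_V^2\le(g,v).
$$

This covers every Lipschitz continuous, strongly monotone operator. If its monotonicity and Lipschitz constants with respect to a reference operator $A_0$ are $m_0$ and $L$, take $A=(L^2/m_0)A_0$ and $\nu=m_0^2/L^2$. For gradients of convex functionals, the Baillon–Haddad inequality [4] permits $A=LA_0$ and $\nu=m_0/L$. Examples include $-\nabla\cdot\mathbf a(x,t,\nabla u)$ with a uniformly monotone Lipschitz flux, and coercive nonsymmetric operators with measurable time dependence.

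We replace $Av$ by $\mathcal A(t,v)$ in the definitions of $U$, $F_n$ and $r^0$. The CP remains *linear*, with the operator $A$ and $p=0$, in the spirit of Zarantonello's iteration [26]. The norms are unchanged. Strong monotonicity gives unique solvability and continuous dependence on $\kappa$, so the reduction to (3.1) remains valid.

**Theorem 6.2.** *Under Assumptions 2.1 and 6.1, for arbitrary meshes, fine degrees and $U^0\in X$,*
$$
\|U^{k+1}-U\|_{\mathcal E}\le C\nu^{-3/2}\Big(1-\frac\nu{12}\Big)^{k/2}\|r^0\|_* ,
$$
*where $C$ is an absolute constant.*

*Proof.* Fix $n$ and $k$. Let $(v,z)$ be the trajectory on $I_n$ with $v=F_n(U^k)-U$ and $z(T_n)=a:=z_n^k$. Put $\hat a=z(T_{n+1})$ and $g=\mathcal A(t,F_n(U^k))-\mathcal A(t,U)$. Then
$$
\int_{I_n}(\iota^*z'+g,w)\,dt=0\qquad\forall w\in X_n, \tag{6.1}
$$
and (3.6) becomes $z_{n+1}^{k+1}=\mathbf G_nz_n^{k+1}+(\hat a-\mathbf G_na)$.

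**Step (I): the defect.** Let $\widehat D=\int_{I_n}\big(\|S^{-1/2}z'\|^2+(g,v)\big)\,dt$ and $\xi=a-\hat a$. Testing (6.1) with $v$ gives
$$
2\widehat D=\|a\|^2-\|\hat a\|^2=2\langle a,\xi\rangle-\|\xi\|^2 .
$$
Testing with constants gives $\iota^*\xi=\int_{I_n}g\,dt$. By the Cauchy–Schwarz inequality and Assumption 6.1,
$$
\langle M\xi,\xi\rangle=\Big\|\int_{I_n}S^{-1/2}z'\,dt\Big\|^2+\Big\|\int_{I_n}g\,dt\Big\|_{V'}^2\le\Delta_n\widehat D .
$$
Since $\hat a-\mathbf G_na=Y_na-\xi$, we obtain from (5.3)
$$
\|Y_n^{-1/2}(\hat a-\mathbf G_na)\|^2=\langle Y_na,a\rangle-2\langle a,\xi\rangle+\langle Y_n^{-1}\xi,\xi\rangle\le\langle Y_na,a\rangle-\widehat D. \tag{6.2}
$$

**Step (II): a lower bound for $\widehat D$.** Assumption 6.1 gives $\widehat D\ge\nu D_n(v,z)$ and
$$
\|Av-g\|_{V'}^2=\|v\|_V^2-2(g,v)+\|g\|_{V'}^2\le\|v\|_V^2. \tag{6.3}
$$
By (6.1), the functional in Lemma 3.5(ii) is $r(w)=\int_{I_n}(Av-g,w)\,dt$. Thus $\|r\|_{*,n}\le D_n^{1/2}$, and $|a|_{\Delta_n}\le3D_n^{1/2}$. With (5.3), it follows that
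$$
\langle Y_na,a\rangle\le12D_n\le12\widehat D/\nu .
$$

**Step (III): conclusion.** Inserting this in (6.2) and applying Lemma 3.1, we find
$$
\|z_N^{k+1}\|^2+\widetilde{\mathcal N}_{k+1}^2\le\Big(1-\frac\nu{12}\Big)\widetilde{\mathcal N}_k^2 .
$$
The left-hand side of (6.2) is nonnegative, so $D_n(v,z)\le\langle Y_na,a\rangle/\nu$. Using this for the fine trajectory in the derivation of (3.20) gives $\|e^{k+1}\|_{\mathcal E}\le C\nu^{-1/2}\widetilde{\mathcal N}_k$.

Finally, strong monotonicity yields $\nu\|e^0\|_{\mathcal E}\le\|r^0\|_*$. Estimate (6.3), applied to the pair $U^0,U$, then gives
$$
\|b(e^0,\cdot)\|_*\le\|r^0\|_*+\|e^0\|_{\mathcal E}\le2\|r^0\|_*/\nu .
$$
By Lemma 3.5(iii) and (5.3), $\widetilde{\mathcal N}_0\le C\|r^0\|_*/\nu$, which completes the proof. ∎

No smallness of the nonlinearity, of the initial error or of the time steps is required.

## 7. Conclusion

We have extended the aligned correction of [3] from finitely many starting values to the whole history of an equation with memory. The resulting parareal algorithm converges linearly for every completely monotone kernel, uniformly in the spatial operator, the time meshes and the final time. For even coarse degrees and fine meshes, its worst-case factor is exactly that of plain parareal. For odd degrees, our upper and lower bounds differ by $O(\gamma_p^2)$. The key estimate encloses a DG step between two Padé approximants, and gives an explicit bound in a noncommuting setting, for which general two-level criteria were developed in [20].

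The nonlinear theorem is restricted to piecewise constant CPs, and we do not claim that its constants are sharp. Non-monotone nonlinearities, higher-order convolution quadrature, and the collocation form of the L1 scheme on nonuniform meshes are not covered. These cases, together with a study of parallel efficiency, remain for future work.
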